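\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\def\vac{|0\rangle}
\def\cA{{\mathscr A}}
\def\cB{{\mathscr B}}
\def\cU{{\mathscr U}}
\def\cD{{\mathcal D}}
\def\fk{{\mathfrak k}}
\def\CC{{\mathbb C}}
\def\ba{{\bar\alpha}}
\def\bb{{\bar\beta}}
\def\bg{{\bar\gamma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Commuting sectors, Ricci curvature and holonomy]{Commuting sectors of the chiral de Rham complex:\\ Ricci curvature and holonomy}
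\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemannian metric splits the Neveu-Schwarz vector of the chiral de Rham complex (CDR) into two summands. We show that they generate commuting $N=1$ structures if and only if the metric is Ricci-flat. For each of the holonomy groups $SU(m)$, $Sp(m)$, $G_2$ and $Spin(7)$ we extend these structures to two commuting copies of the simple superconformal algebra of the group. The construction applies to Courant algebroids, and it realizes the deformed Shatashvili-Vafa algebra on every $G_2$-structure with closed skew torsion.
\end{abstract}

\section{Introduction}

The chiral de Rham complex $\Omega^{\mathrm{ch}}_M$ is a sheaf of vertex superalgebras on a smooth manifold $M$, constructed in \cite{msv}. A Riemannian metric singles out among its sections a Neveu-Schwarz vector $G$ of central charge $3\dim M$ \cite{bhs}. In the sigma model with target $M$, this vector is the sum of a left-moving and a right-moving supercurrent. The main theorem of \cite{h1} realizes such a splitting on a Calabi-Yau manifold: CDR has two commuting $N=2$ structures of half the central charge, and they extend to $N=4$ structures in the Hyper-K\"ahler case.

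That theorem has since been extended one geometry at a time. Generalized Calabi-Yau metric manifolds were treated in \cite{hz2}. On Calabi-Yau threefolds, the two $N=2$ structures were enlarged to Odake algebras in \cite{ehkz}. The $G_2$ case, conjectured there, was proved in \cite{rd} by a computer-assisted calculation, while the $Spin(7)$ case was left open. In the presence of torsion, an $N=2$ structure was attached to solutions of the Hull-Strominger system in \cite{aag}. It was conjectured in \cite{dgg}, and checked on two group manifolds, that $G_2$-structures with closed torsion give rise to the deformed Shatashvili-Vafa algebra $SV_a$ of \cite{fg}. The survey \cite{h2} discusses this circle of problems. Odake and $N=4$ algebras of every dimension also occur in the \emph{holomorphic} CDR \cite{ls}, but the holomorphic and anti-holomorphic sectors are different from the sectors defined by the metric.

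In this article we determine when the two sectors exist. Any metric gives a decomposition $G=G_++G_-$, and we find that the bracket of $G_-$ with $G_+$ is the Ricci tensor (Theorem \ref{thm:n=1}). Thus \emph{$G_+$ and $G_-$ generate commuting $N=1$ structures if and only if the metric is Ricci-flat}. No parallel form or spinor is needed. The same is true for generalized metrics on Courant algebroids, where the central charge is expressed by the generalized scalar curvature.

We then treat all Ricci-flat holonomy groups $K$ together. Each of them has a simple superconformal algebra $A_K$, defined by free fields. \emph{If the holonomy of $M$ is contained in $K$, the two $N=1$ structures extend to an embedding of $A_K\otimes A_K$} (Theorem \ref{thm:main}). This settles the $Spin(7)$ case and the Odake case in every dimension. It also goes beyond the operator product expansions, since it shows that every relation among the generators which holds in flat space holds on $M$. Finally, we construct the realization of $SV_a$ predicted in \cite{dgg} for every $G_2$-structure with closed torsion (Theorem \ref{thm:g2}). Here we obtain a homomorphism from $SV_a$ whose image is simple if $a=0$, and also for all but countably many rescalings of the metric. We do not claim that this homomorphism is injective.

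The proofs rest on factoring out the free fermions of an orthonormal frame, a device of Goddard and Schwimmer \cite{gs}. In such a frame $G$ has the form of the Kac-Todorov vector \cite{kt}; related formulas appear in \cite{hz2,aag}. The extra currents come from a coset inside the free fermions, as they do in the flat models of Shatashvili and Vafa \cite{shv}. Their brackets are then dictated by the representation theory of the coset.

Section \ref{sec:va} fixes notation and defines the algebras $A_K$. In section \ref{sec:courant} we construct $G_\pm$, and in section \ref{sec:n=1} we give the $N=1$ theorem. Section \ref{sec:hol} deals with reduced holonomy on a Courant algebroid, section \ref{sec:riem} with Riemannian manifolds, and section \ref{sec:g2} with $G_2$-structures with torsion. The longer proofs are collected in the Appendix.

Manifolds are connected, bundles are tacitly complexified, and repeated indexes are summed. Indexes $i,j,k$ run over a frame of a Courant algebroid $E=V_+\oplus V_-$. Indexes $\alpha,\beta,\dots$ run over $V_+$, and $\ba,\bb,\dots$ over $V_-$.

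\section{Vertex superalgebras}\label{sec:va}

We use the notation of \cite{kac}. In particular $[a_\lambda b]=\sum_{j\ge0}\frac{\lambda^j}{j!}a_{(j)}b$ and $ab=a_{(-1)}b$, and longer products are nested from the right. Two identities will be used throughout:
\begin{equation}\label{eq:basic}
[a_{(m)},b_{(k)}]=\sum_{j\ge0}\binom mj(a_{(j)}b)_{(m+k-j)},\qquad [a_\lambda b]=-(-1)^{ab}[b_{-\lambda-T}a].
\end{equation}
A \emph{SUSY vertex algebra} is a vertex superalgebra with an odd derivation $S$ such that $S^2=T$ \cite{hk}. We call an odd vector $G$ an \emph{$N=1$ vector} of central charge $c$ if $G$ and $L=\frac12SG$ satisfy
\begin{equation}\label{eq:ns}
[G_\lambda G]=2L+\tfrac c3\lambda^2,\qquad [L_\lambda G]=(T+\tfrac32\lambda)G .
\end{equation}
Applying $S$ to the second bracket shows that $L$ is a Virasoro vector of central charge $c$. For any Virasoro vector we write $L_j=L_{(j+1)}$.

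\subsection{Free fields}
Let $V$ be the complexification of Euclidean $n$-space, with real orthonormal basis $e_\alpha$. The SUSY vertex algebra $W(V)$ is generated by odd vectors $v\in V$ of weight $\frac12$ and their partners $Sv$, with
\[
[v_\lambda w]=(v,w),\qquad [Sv_\lambda w]=0,\qquad [Sv_\lambda Sw]=\lambda(v,w).
\]
It has the $N=1$ vector $G^{\mathrm{fl}}=e_\alpha Se_\alpha$ of central charge $\frac32n$. The vectors $v$ alone generate the free fermion algebra $F(V)$. We denote its conformal vector by $L^F$, and we identify $F(V)_1=\Lambda^2V=\mathfrak{so}(V)$.

Let $\theta$ be the antilinear automorphism of $W(V)$ that changes the sign of all $e_\alpha$ and $Se_\alpha$. The algebra $W(V)$ is unitary \cite{al}. Hence it has a positive definite Hermitian form such that, for $w$ of weight $d$,
\begin{equation}\label{eq:unitary}
L_1w=0\quad\Longrightarrow\quad \theta(w)_{(2d-1)}w=\pm\|w\|^2\vac .
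\end{equation}
Applying this to a vector of lowest weight in an ideal, we see that \emph{every $\theta$-stable subalgebra containing $G^{\mathrm{fl}}$ is simple}.

\subsection{The holonomy algebras}
Let $K\subset SO(n)$ be one of the groups in the table below, and let $\fk\subset F(V)_1$ be its complexified Lie algebra. Let $\ell$ be the difference of $L^F$ and the Sugawara vector of $\fk$. We denote by $C_K\subset F(V)$ the subalgebra generated by the space $\cU$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
K&n&\text{basis of }\cU&h&\ell_0\text{ on }\fk^\perp\\ \hline
SU(m),\ m\ge2&2m&J,\ \Theta,\ \bar\Theta&\frac1{2m}&1,\ \frac2m\\
Sp(m)&4m&J^1,\ J^2,\ J^3&\frac3{4(m+2)}&1,\ \frac2{m+2}\\
G_2&7&\Phi,\ X=-5\ell&\frac1{10}&\frac35\\
Spin(7)&8&\ell&\frac1{16}&\frac12
\end{array}
\]
Here $J$ and the $J^r$ are the K\"ahler forms. The vectors $\Theta$ and $\bar\Theta$ are the products of a basis of $V^{1,0}$ and of $V^{0,1}$, and $\Phi=\frac16\varphi_{\alpha\beta\gamma}e_\alpha e_\beta e_\gamma$ for the associative form $\varphi$.

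We recall the standard facts about these cosets (cf. \cite{odake,shv}). The algebra $C_K$ is, respectively, the lattice algebra of $\sqrt m\,\mathbb Z$, the simple affine $\mathfrak{sl}_2$ algebra of level $m$, the simple Neveu-Schwarz algebra with $c=\frac7{10}$, and the simple Virasoro algebra with $c=\frac12$. In the third case
\begin{equation}\label{eq:tim}
\begin{gathered}
{[\Phi}_\lambda\Phi]=6X-\tfrac72\lambda^2,\qquad [\Phi_\lambda X]=-\tfrac52(T+3\lambda)\Phi,\\
[X_\lambda X]=\tfrac{35}{24}\lambda^3-5(T+2\lambda)X .
\end{gathered}
\end{equation}
In each case $C_K$ is $\theta$-stable, is strongly generated by $\cU$, and commutes with $\fk$. Its conformal vector is $\ell$, of central charge $nh$, and $[L^F{}_\lambda u]=[\ell_\lambda u]$ for $u\in C_K$. The vectors of $V$ are primary of weight $h$ for $\ell$. The last column of the table gives
\begin{equation}\label{eq:ker}
\ker\bigl(\ell_0|_{F(V)_1}\bigr)=\fk .
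\end{equation}

\begin{defn}
$A_K$ is the subalgebra of $W(V)$ generated by $C_K$ and $G^{\mathrm{fl}}$. For $K=SO(n)$ we put $C_K=\CC\vac$ and make the same definition.
\end{defn}

Thus $A_K$ is simple. It is the free field realization of the Odake algebra \cite{odake}, the small $N=4$ algebra, the two Shatashvili-Vafa algebras \cite{shv}, or the $N=1$ algebra. Unless we say otherwise, $K$ is a group from the table.

Let $\cA$ be the free associative algebra on the modes $u_{(j)}$, with $u$ in the basis of $\cU$. Let $\cA_-$ be the unital subalgebra generated by the modes with $j<0$, and let $I\subset\cA$ be the left ideal annihilating $V\subset F(V)$.

\begin{lem}\label{lem:span}
$\cA=\cA_-+\cA_-\,\cU_{(0)}+I$. When $K=G_2$, the ideal $I$ contains
\begin{equation}\label{eq:null}
X_{(0)}\Phi_{(0)}+3\Phi_{(-1)},\qquad X_{(0)}^2+4X_{(-1)},\qquad \Phi_{(-1)}\Phi_{(0)}-2X_{(-1)} .
\end{equation}
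\end{lem}
\begin{proof}
See the Appendix.
\end{proof}

\section{Courant algebroids and free fermions}\label{sec:courant}

Let $E$ be a real Courant algebroid over $M$, with anchor $\pi$, Dorfman bracket $[\,,]$ and pairing $(\,,)$. This pairing is twice that of \cite{h1}. Define $\cD$ by $(\cD f,A)=\pi(A)f$. The sheaf of SUSY vertex algebras $\Omega=\Omega^{\mathrm{ch}}_M(E)$ of \cite[\S4]{h1} and \cite{hz1} is graded by weight. Its weight $0$ part consists of the functions, and its weight $\frac12$ part consists of the sections of $E$, regarded as odd. These generate $\Omega$ under products and $S$. The normally ordered product by a function extends the usual product on both, and
\begin{equation}\label{eq:cdr}
\begin{gathered}
Sf=\cD f,\qquad [f_\lambda f']=[A_\lambda f]=0,\qquad [SA_\lambda f]=\pi(A)f,\\
[A_\lambda B]=(A,B),\qquad [SA_\lambda B]=[A,B],\qquad [SA_\lambda SB]=S[A,B]+\lambda(A,B).
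\end{gathered}
\end{equation}
In local arguments, $\Omega(U)$ denotes the algebra generated by the functions and sections over $U$.

Let $e_i$ be a complex orthonormal frame of $E$ over $U$. The functions $f_{ijk}=([e_i,e_j],e_k)$ are totally skew. The $e_i$ generate a free fermion algebra $F$, which commutes with functions. We call $x=\frac12x_{ij}e_ie_j$, with $x_{ij}$ a skew matrix of functions, a \emph{bilinear}. We have
\begin{equation}\label{eq:bil}
[x_\lambda e_k]=-x_{kj}e_j ,
\end{equation}
and in particular $Tx=0$ implies $x=0$. Let $\cB$ be the subalgebra generated by the functions and by
\[
P_i=Se_i+\tfrac12f_{ijk}e_je_k .
\]

\begin{lem}\label{lem:dec}\hfill
\begin{enumerate}
\item $\Omega(U)=F\otimes\cB$, and $\cB$ is the commutant of $F$. Hence a section of weight in $\frac12+\mathbb Z$ that commutes with all $e_i$ is zero.
\item Suppose $Y$ has weight $2$ and $Y_{(0)}e_i=0$ for all $i$. Then $y_{ij}=(Y_{(1)}e_i,e_j)$ is skew, and $Y-T(\frac12y_{ij}e_ie_j)\in\cB$.
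\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:cdr} and \eqref{eq:bil}, $P_i$ commutes with $F$. Since $F$ is the Fock module of its Clifford algebra, $\Omega(U)$ is the tensor product of $F$ and its commutant. As $F$ and $\cB$ generate $\Omega(U)$, that commutant is $\cB$. The generators of $\cB$ have integer weight.

(2) Applying $[Y_{(1)},e_{i(0)}]=(Y_{(1)}e_i)_{(0)}$ to $e_j$ gives $-y_{ji}=y_{ij}$. For $x=\frac12y_{ij}e_ie_j$ we have $[Tx_\lambda e_k]=\lambda y_{kj}e_j=[Y_\lambda e_k]$, so (1) applies to $Y-Tx$.
\end{proof}

A \emph{divergence} is a linear map $\dv$ from sections of $E$ to functions such that $\dv(fA)=f\dv A+\pi(A)f$. Every positive density on $M$ gives one, and any two differ by $(\varepsilon,\cdot)$ for a section $\varepsilon$ of $E$.

\begin{prop}\label{prop:G}
For each divergence there is a unique global section $G$ of weight $\frac32$ such that $[G_\lambda A]=SA+\lambda\dv A$ for all local sections $A$ of $E$. It satisfies $G_{(0)}=S$, and locally
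\begin{equation}\label{eq:G}
G=e_iP_i-\tfrac16f_{ijk}e_ie_je_k-T\bigl((\dv e_i)e_i\bigr).
\end{equation}
\end{prop}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:dec}(1), so it is enough to check \eqref{eq:G} locally. We have $[e_{i\,\lambda}G]=Se_i-(\lambda+T)\dv e_i$, hence $[G_\lambda e_i]=Se_i+\lambda\dv e_i$. Also $[G_\lambda f]=(\pi(e_i)f)e_i=Sf$. By \eqref{eq:basic},
\[
G_{(1)}(fe_i)=(Sf)_{(0)}e_i+f\dv e_i=\dv(fe_i).
\]
The odd derivation $G_{(0)}-S$ kills the functions and the $e_i$. It therefore sends $P_i$ to a section of weight $\frac32$ commuting with $F$, which is zero. Hence $G_{(0)}=S$.
\end{proof}

Adding $(\varepsilon,\cdot)$ to $\dv$ replaces $G$ by $G-T\varepsilon$.

\begin{defn}
A \emph{generalized metric} is an orthogonal decomposition $E=V_+\oplus V_-$ into real subbundles such that $\pi(V_+)=\pi(V_-)=TM$. We write $A_\pm$ for the components of a section $A$.
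\end{defn}

From now on frames are adapted to this decomposition.

\begin{prop}\label{prop:sigma}
There is a global involution $\sigma$ of the sheaf of vertex algebras $\Omega$ which, in every adapted frame, fixes $\cB$ and the $e_\alpha$ and changes the sign of the $e_\ba$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:dec} these rules define $\sigma$ on $\Omega(U)$. Its action on functions and on sections of $E$ does not depend on the frame. Let $P'_i$ be defined by another adapted frame $e'_i$. Then $\sigma P'_i-P'_i$ has weight $1$ and is $\sigma$-odd, so it is a bilinear. It commutes with all $e'_j$, hence vanishes by \eqref{eq:bil}.
\end{proof}

We define
\[
G_\pm=\tfrac12(G\pm\sigma G),\qquad S_\pm=G_{\pm(0)} .
\]
Thus $G_\pm$ consists of the terms of \eqref{eq:G} that are odd in the fermions of $V_\pm$, and it depends only on the restriction of $\dv$ to $V_\pm$. The $\sigma$-odd part of the identity $(S_++S_-)^2=T$ reads
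\begin{equation}\label{eq:anti}
S_+S_-+S_-S_+=0 .
\end{equation}

\begin{ex}\label{ex:exact}
Let $g$ be a Riemannian metric and $H$ a closed three-form. Take $E=TM\oplus T^*M$ with $(Z+\zeta,Z'+\zeta')=\zeta(Z')+\zeta'(Z)$ and
\[
[Z+\zeta,Z'+\zeta']=[Z,Z']+\mathrm{Lie}_Z\zeta'-i_{Z'}d\zeta+H(Z,Z',\cdot).
\]
Let $V_\pm$ be the graph of $\pm g$. Identifying $V_\pm$ with $TM$ by $\pi$, the operation $[V_\mp,\cdot]_\pm$ on $V_\pm$ is the metric connection $\nabla^\pm$ with torsion $\pm H$ \cite[\S3]{sv}.

For $H=0$ we have $\Omega=\Omega^{\mathrm{ch}}_M$. With the Riemannian divergence, $G$ is the Neveu-Schwarz vector of \cite{bhs}, denoted $H$ in \cite{h1}. On functions and fermions, $\sigma$ agrees with the automorphism constructed in \cite[\S6]{h1} for Calabi-Yau manifolds.
\end{ex}

\section{Ricci-flat case: $N=1,1$}\label{sec:n=1}

We use the generalized Ricci tensor and scalar curvature in the form given by \v Severa and Valach \cite[\S\S3--4]{sv}. For sections $A$ of $V_+$ and $B$ of $V_-$,
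\begin{align*}
\Ric^+(A,B)&=\dv[B,A]_+-\pi(B)\dv A-\tr_{V_+}[[\,\cdot\,,B]_-,A]_+,\\
\Scal^+&=(\dv e_\alpha)(\dv e_\alpha)+2\pi(e_\alpha)\dv e_\alpha-\tfrac16f_{\alpha\beta\gamma}f_{\alpha\beta\gamma}-\tfrac12f_{\alpha\beta\bg}f_{\alpha\beta\bg}.
\end{align*}
Exchanging $V_+$ and $V_-$ defines $\Ric^-$ and $\Scal^-$. We put
\[
R^+=\Ric^+(e_\alpha,e_\bb)\,e_\bb e_\alpha,\qquad R^-=\Ric^-(e_\bb,e_\alpha)\,e_\alpha e_\bb .
\]

\begin{thm}\label{thm:n=1}
For every generalized metric and every divergence,
\begin{equation}\label{eq:ricci}
[G_{-\,\lambda}G_+]=(T+\lambda)R^+-\lambda R^- .
\end{equation}
Moreover:
\begin{enumerate}
\item $G_\pm$ is an $N=1$ vector if and only if $\Ric^\pm=0$. Its central charge is then $\frac32\rk V_\pm-3\Scal^\pm$.
\item $G_+$ and $G_-$ commute if and only if $\Ric^+=\Ric^-=0$. In that case they generate two commuting $N=1$ structures.
\end{enumerate}
\end{thm}
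\begin{proof}
The proof is given in the Appendix.
\end{proof}

\begin{cor}\label{cor:exact}
In Example \ref{ex:exact}, take the divergence of the density $e^{-2\phi}\mathrm{vol}_g$. Then $G_\pm$ generate commuting $N=1$ structures if and only if
\[
\tr\bigl(R^{\nabla^+}(\cdot,Z)Z'\bigr)+2(\nabla^+_Zd\phi)(Z')=0\qquad\text{for all }Z,Z' .
\]
If $H=0$ and $\phi=0$, this says that $g$ is Ricci-flat, and both central charges are then $\frac32\dim M$.
\end{cor}
\begin{proof}
For the divergence of a density, $\Ric^-$ is the transpose of $\Ric^+$. For $\phi=0$, $\Ric^+$ is the Ricci tensor of $\nabla^+$ \cite[\S3]{sv}. Adding $-2d\phi\circ\pi$ to the divergence adds $2\nabla^+d\phi$ to $\Ric^+$. For $H=0$ and $\phi=0$, $\Scal^\pm$ is $\mp\frac12$ times the scalar curvature of $g$ \cite[\S4]{sv}.
\end{proof}

\section{Special holonomy}\label{sec:hol}

Assume that the pairing is definite on $V_+$, of rank $n$. A \emph{$K$-structure} on $V_+$ is a reduction of its orthonormal frame bundle to $K$. In the negative definite case we multiply real frames by $\sqrt{-1}$. A local $K$-frame $e_\alpha$ gives an embedding $F(V)\to\Omega(U)$.

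\begin{lem}\label{lem:glue}
The restriction of this embedding to $C_K$ does not depend on the $K$-frame. A $K$-structure therefore embeds $C_K$ in $\Gamma(M,\Omega)$.
\end{lem}
\begin{proof}
Let $e'_\alpha=k_{\alpha\beta}e_\beta$ with $k:U\to K$. Let $\mathscr O$ be the commutative algebra generated by the functions and their $T$-derivatives. On $F(V)\otimes\mathscr O$, the field of $e'_\alpha$ is $k_{\alpha\beta}(z)e_\beta(z)$, where $k(z)=e^{zT}k$. The group $K_\CC(\mathscr O[[z]])$ acts on $F(V)\otimes\mathscr O$ by transforming the fields $e_\beta(z)$ and fixing the vacuum. The two embeddings thus differ by an element of this group. In bounded weight, the action comes from a representation of a connected algebraic group $K_\CC(\CC[z]/z^N)$. Its Lie algebra acts by the modes $x_{(j)}$ with $x\in\fk$ and $j\ge0$. These kill $C_K$, so the group fixes $C_K$.
\end{proof}

\begin{defn}
A $K$-structure is \emph{parallel} if it is preserved by $[V_-,\cdot]_+$, that is, if $f_{\ba\beta\gamma}e_\beta e_\gamma$ takes values in $\fk$ in $K$-frames. It is \emph{admissible} if the three-form $f_{\alpha\beta\gamma}$ takes values in $\fk\wedge V$, or in $\fk\wedge V+\CC\varphi$ when $K=G_2$. We put $a=\frac16f_{\alpha\beta\gamma}\varphi_{\alpha\beta\gamma}$ for $K=G_2$, and $a=0$ otherwise.
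\end{defn}

A change of $K$-frame alters $f_{\alpha\beta\gamma}$ by the action of $K$ and by an element of $\fk\wedge V$. So admissibility and $a$ do not depend on the frame.

\begin{rem}\label{rem:auto}
Every $Spin(7)$- or $G_2$-structure is admissible. Indeed, a real three-form $\omega$ is orthogonal to $\fk\wedge V$ if and only if $i_v\omega\in\fk^\perp$ for all $v$. For $Spin(7)$, the nonzero real elements of $\fk^\perp$ are nondegenerate while $i_v\omega$ is degenerate, so $\omega=0$. For $G_2$ the condition reads $i_v\omega=i_{Av}\varphi$ with $A$ linear. Then $v\times Av=0$ for all $v$, so $A$ is a scalar and $\fk\wedge V=\varphi^\perp$.
\end{rem}

\begin{thm}\label{thm:hol}
Let $V_+$ have a $K$-structure.
\begin{enumerate}
\item $C_K$ commutes with $G_-$ if and only if the structure is parallel.
\end{enumerate}
Suppose now that the structure is parallel and admissible.
\begin{enumerate}\setcounter{enumi}{1}
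\item There is a unique divergence on $V_+$ for which $\ell_1G_+=0$. With this choice $\Ric^+=0$, the function $a$ is constant, and $G_+$ is an $N=1$ vector of central charge $\frac32n+3a^2$.
\item The algebra $A_+$ generated by $C_K$ and $G_+$ is $S$-stable. It is strongly generated by $\cU$, $S\cU$, $G_+$ and $SG_+$, whose brackets are normally ordered polynomials depending only on $K$ and $a$. If $a=0$, then $A_K$ is a quotient of $A_+$.
\item If $V_-$ also has a parallel admissible structure, possibly for another group, then $A_+$ commutes with the corresponding algebra $A_-$.
\end{enumerate}
\end{thm}
\begin{proof}
The proof is given in the Appendix. Part (3) relies on the next Lemma.
\end{proof}

\begin{lem}\label{lem:close}
Let $A$ be a graded SUSY vertex algebra generated by a homomorphic image of $C_K$ and an $N=1$ vector $G$ of weight $\frac32$. Assume that $G_{(0)}=S$ and
\[
[L_\lambda u]=[\ell_\lambda u]\quad(u\in\cU),\qquad I\cdot(G-b\Phi)=0,
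\]
where $b$ is a scalar, equal to $0$ unless $K=G_2$. Then $A$ is strongly generated by $\cU$, $S\cU$, $G$ and $L$, with brackets depending only on $K$, $b$ and $c$. In particular $A_0=\CC\vac$. The same holds with $\CC[t]$ as the ring of scalars.
\end{lem}
\begin{proof}
Let $P$ be the span of the monomials in negative modes of these generators, applied to $\vac$. It contains the image of $C_K$ and is stable under $S$ and $T$. We first show, by induction on the weight, that $\cA G\subset P$. By Lemma \ref{lem:span},
\[
\cA G\subset C_K+\cA_-G+\cA_-\,\cU_{(0)}G .
\]
By skew-symmetry, $u_{(0)}G$ is a combination of $Su=G_{(0)}u$ and of the vectors $T^j(u_{(j)}G)$ with $j\ge1$. The vectors $u_{(j)}G\in\cA G$ have lower weight, so the induction goes through.

The space $\CC[T]\cA G\subset P$ is stable under $\cA$ and contains $G$ and $S\cU$. Hence $[u_\lambda G]$ and $[u_\lambda Sv]$ lie in $P[\lambda]$ for $u,v\in\cU$. So do $[u_\lambda v]$ and $[u_\lambda L]$. The identity $S[u_\lambda y]=[Su_\lambda y]\pm[u_\lambda Sy]$, for $y=Sv,G,L$, gives the brackets of $Su$. Together with \eqref{eq:ns} and skew-symmetry, this puts all brackets of generators in $P[\lambda]$, with universal coefficients.

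It follows that commuting two modes in a monomial produces monomials in which the sum of the weights of the generators is smaller. By induction on this sum, all non-negative modes can be moved to the right. Hence $A=P$.
\end{proof}

\section{Riemannian case}\label{sec:riem}

We return to Example \ref{ex:exact}. A parallel $K$-structure on $V_+$ is now a $K$-structure on $TM$ preserved by $\nabla^+$. Near a point $p$, choose a $K$-frame $Z_\alpha$ with $\nabla^+Z_\alpha=0$ at $p$, and put $e_\alpha=(Z_\alpha+gZ_\alpha)/\sqrt2$. At $p$ we have $[Z_\alpha,Z_\beta]=-H_{\alpha\beta\gamma}Z_\gamma$, and therefore
\begin{equation}\label{eq:sync}
f_{\alpha\beta\gamma}(p)=-\tfrac1{\sqrt2}H_{\alpha\beta\gamma}(p),\qquad (\dv_ge_\alpha)(p)=0,
\end{equation}
where $\dv_g$ is the Riemannian divergence. Admissibility is thus an algebraic condition on $H$.

\begin{thm}\label{thm:simple}
In Example \ref{ex:exact}, let $V_+$ have a parallel admissible $K$-structure.
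\begin{enumerate}
\item If $a=0$, then $A_+$ is simple, hence isomorphic to $A_K$.
\item In general, the algebra $A_+$ attached to $(t^{-2}g,t^{-2}H)$ is simple for all but countably many real $t\neq0$.
\end{enumerate}
The same holds for $V_-$. Part (1) also holds for $K=SO(n)$ when $H=0$ and $g$ is Ricci-flat.
\end{thm}
\begin{proof}
The proof is given in the Appendix.
\end{proof}

We can now state our extension of the main theorem of \cite{h1}.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a Riemannian $n$-manifold, and let $G_\pm$ be defined by the Riemannian divergence.
\begin{enumerate}
\item $G_+$ and $G_-$ generate two commuting $N=1$ structures if and only if $g$ is Ricci-flat. Both then have central charge $\frac32n$.
\item Suppose the holonomy of $g$ is contained in $K=SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$. Then there is an embedding of SUSY vertex algebras
\[
A_K\otimes A_K\hookrightarrow\Gamma(M,\Omega^{\mathrm{ch}}_M)
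\]
which sends the two $N=1$ vectors to $G_+$ and $G_-$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Corollary \ref{cor:exact}. In (2), both $V_+$ and $V_-$ have parallel $K$-structures. By \eqref{eq:sync} with $H=0$, they are admissible with $a=0$. Also by \eqref{eq:sync}, the term $y$ of \eqref{eq:split} vanishes at $p$ for the Riemannian divergence. So $\ell_1G_\pm$ vanishes at every point, and this is the divergence of Theorem \ref{thm:hol}. By Theorems \ref{thm:hol} and \ref{thm:simple}, $A_+$ and $A_-$ are commuting copies of $A_K$. The resulting homomorphism is injective because $A_K\otimes A_K\subset W(V\oplus V)$ is simple, by \eqref{eq:unitary}.
\end{proof}

These groups account for all Ricci-flat holonomies. A complete simply connected Ricci-flat manifold is a product $\mathbb R^k\times M_1\times\dots\times M_r$, in which each $M_j$ has holonomy $K_j$ equal to $SO(n_j)$ or to a group from our table \cite[Ch.~10]{besse}.

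\begin{cor}
The chiral de Rham complex of such a manifold contains two commuting copies of $W(\CC^k)\otimes A_{K_1}\otimes\dots\otimes A_{K_r}$.
\end{cor}
\begin{proof}
On $\mathbb R^k$ use constant frames of $V_\pm$, and on $M_j$ use Theorems \ref{thm:simple} and \ref{thm:main}. Sections pulled back from different factors commute, and the tensor product is simple by \eqref{eq:unitary}.
\end{proof}

\begin{rem}
Simplicity is proved only for exact Courant algebroids. Theorems \ref{thm:n=1} and \ref{thm:hol} have no such restriction, and they apply for instance to the string algebroids of \cite{aag}. We do not determine whether $A_+$ is the full commutant of $G_-$ when the holonomy is exactly $K$.
\end{rem}

\section{$G_2$ case with torsion}\label{sec:g2}

The deformed Shatashvili-Vafa algebra $SV_a$ \cite{fg,dgg} is generated, as a SUSY vertex algebra, by an $N=1$ vector $G$ of central charge $\frac{21}2+3a^2$ and by vectors $\Phi,X$ satisfying \eqref{eq:tim}. The other brackets are
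\begin{equation}\label{eq:sva}
\begin{aligned}
{[L}_\lambda\Phi]&=(T+\tfrac32\lambda)\Phi,\qquad [L_\lambda X]=(T+2\lambda)X-\tfrac7{24}\lambda^3,\\
[G_\lambda\Phi]&=S\Phi+\tfrac a2\lambda^2,\qquad\ [G_\lambda X]=SX+\lambda(a\Phi-\tfrac12G),\\
[\Phi_\lambda S\Phi]&=3(T+2\lambda)(a\Phi-\tfrac12G)-3SX,\\
[X_\lambda S\Phi]&=-3\Phi G-3\lambda S\Phi+3a(T+2\lambda)X-\tfrac{5a}4\lambda^3,\\
[X_\lambda SX]&=4XG+\tfrac{4a}7X\Phi+(\tfrac12T-5\lambda)SX\\
&\quad+\tfrac14(T^2-9T\lambda-9\lambda^2)G-a(\tfrac{27}{14}T^2+3T\lambda+3\lambda^2)\Phi,
\end{aligned}
\end{equation}
together with those obtained from them by $S$ and skew-symmetry. One also imposes the relation
\begin{equation}\label{eq:rel}
4GX-2\Phi\,S\Phi-4TSX-T^2G+a\bigl(\tfrac97T^2\Phi-\tfrac87\Phi X\bigr)=0 .
\end{equation}

\begin{thm}\label{thm:g2}
Let $V_+$ have a parallel $G_2$-structure. Then $G_+$, $\Phi$ and $X$ define a surjective homomorphism $SV_a\to A_+$.

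In particular, let $M$ be a seven-manifold with a closed three-form $H$ and a $G_2$-structure $\varphi$ such that $\nabla^+\varphi=0$. Then the $H$-twisted chiral de Rham complex of $M$ carries a realization of $SV_a$, with
\[
a=-\tfrac1{6\sqrt2}H_{\alpha\beta\gamma}\varphi_{\alpha\beta\gamma}.
\]
\end{thm}
\begin{proof}
The structure is admissible by Remark \ref{rem:auto}, and the value of $a$ follows from \eqref{eq:sync}. The brackets and the relation are checked in the Appendix.
\end{proof}

\begin{rem}
The solutions considered in the conjecture of \cite{dgg} satisfy these hypotheses. In the conventions of that paper $H=\frac16\tau_0\varphi-\tau_1\lrcorner\psi-\tau_3$, so that $a=-7\tau_0/(6\sqrt2)$. A proportionality between $a$ and the torsion class $\tau_0$ was predicted in \cite{ogm}. We do not need the Lee form $\tau_1$ to be closed. By Theorem \ref{thm:simple}, the image of $SV_a$ is its simple quotient when $\tau_0=0$, and otherwise for all but countably many rescalings of $(g,H)$.
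\end{rem}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:span}]\hfill

For $Sp(m)$, $G_2$ and $Spin(7)$, the modes of $\cU$ and the identity span a Lie superalgebra of operators, and the modes $u_{(j)}$ with $j\ge1$ act on $V$ by scalars. By the Poincar\'e-Birkhoff-Witt theorem it suffices to treat monomials in $\cU_{(0)}$.

For $Sp(m)$, the space $V$ is a sum of doublets of $\mathfrak{sl}_2$. The identity and $\cU_{(0)}$ already span the endomorphisms of a doublet.

For $Spin(7)$, the operator $\ell_{-1}^2-\frac34\ell_{-2}$ takes $v\in V$ to a vector killed by $\ell_1$ and $\ell_2$. By unitarity that vector is zero, so the operator lies in $I$. Since $\ell_{(0)}=\ell_{-1}$ normalizes $\cA_-$, induction reduces every power of $\ell_{(0)}$ to powers $0$ and $1$.

For $G_2$, put $\rho=\Phi/\sqrt{-15}$. This is a Neveu-Schwarz vector with $\rho_{-1/2}^2=\ell_{-1}$. For $v\in V$, the vector $(\ell_{-1}\rho_{-1/2}-\frac35\rho_{-3/2})v$ is killed by $\rho_{1/2}$ and $\rho_{3/2}$. The vector $(\ell_{-1}^2-\frac45\ell_{-2})v$ is killed by $\ell_1$ and $\ell_2$. Both vanish by unitarity, which gives the first two elements of \eqref{eq:null}. The third follows on multiplying the first by $\Phi_{(0)}$. Since $\Phi_{(0)}^2=3X_{(0)}$, the first element reduces all powers of $\Phi_{(0)}$ to powers at most $2$.

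For $SU(m)$, normalize $J_{(0)}$ to have eigenvalues $\pm1$ on $V$. An eigenvector generates the lattice module $M_\pm$ of $\sqrt m\,\mathbb Z\pm1/\sqrt m$, with generator $v_\pm=e^{\pm1/\sqrt m}$. Hence $\cA/I$ embeds in $M_+\oplus M_-$ by acting on $(v_+,v_-)$. Write $v_k=e^{k\sqrt m+1/\sqrt m}\in M_+$. For $k\ge0$, up to nonzero factors,
\[
\Theta_{(-2-km)}v_k=v_{k+1},\qquad \bar\Theta_{(-km)}v_{-k}=v_{-k-1}.
\]
Therefore $M_+=\cA_-v_++\cA_-\bar\Theta_{(0)}v_+$, and similarly for $M_-$. The operators $\frac12(1\pm J_{(0)})$ separate $v_+$ from $v_-$, and $\bar\Theta_{(0)}v_-=\Theta_{(0)}v_+=0$. So $\cA_-+\cA_-\,\cU_{(0)}$ maps onto $M_+\oplus M_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n=1}]\hfill

\emph{The mixed bracket.} Separating $\sigma$-even and $\sigma$-odd parts in Proposition \ref{prop:G} gives
\begin{equation}\label{eq:parts}
G_{+(1)}A=\dv A_+,\qquad S_-f=(\cD f)_-,\qquad S_-e_\alpha=-f_{\alpha\beta\bg}e_\beta e_\bg .
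\end{equation}
Let $Y=S_-G_+$. It has weight $2$ and is $\sigma$-odd, and $Y_{(0)}=0$ by \eqref{eq:anti}. Since $\sigma$ fixes $\cB$, Lemma \ref{lem:dec}(2) gives
\[
Y=T(y_{\alpha\bb}e_\alpha e_\bb),\qquad y_{\alpha\bb}=(Y_{(1)}e_\alpha,e_\bb).
\]
We compute $y_{\alpha\bb}$ from $Y_{(1)}=S_-G_{+(1)}+G_{+(1)}S_-$. Fix $\alpha$ and put $u_\bg=[e_\bg,e_\alpha]_+=f_{\bg\alpha\beta}e_\beta$, so that $S_-e_\alpha=-u_\bg e_\bg$. By \eqref{eq:basic} and \eqref{eq:parts},
\[
G_{+(1)}(u_\bg e_\bg)=(S_+u_\bg)_{(0)}e_\bg+(\dv u_\bg)e_\bg=[u_\bg,e_\bg]_-+(\dv u_\bg)e_\bg .
\]
Hence
\[
y_{\alpha\bb}=\pi(e_\bb)\dv e_\alpha-\dv[e_\bb,e_\alpha]_+-f_{\bg\alpha\beta}f_{\beta\bg\bb}.
\]
The trace in $\Ric^+(e_\alpha,e_\bb)$ equals $f_{\beta\bb\bg}f_{\bg\alpha\beta}$. Thus $y_{\alpha\bb}=-\Ric^+(e_\alpha,e_\bb)$, that is, $S_-G_+=TR^+$. Exchanging the two sectors gives $S_+G_-=TR^-$.

The coefficients of $[G_{-\,\lambda}G_+]$ are $\sigma$-odd. So this bracket is $TR^++\lambda x$ for some bilinear $x$. Skew-symmetry gives $TR^-=S_+G_-=T(R^+-x)$, whence $x=R^+-R^-$. This proves \eqref{eq:ricci}.

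\emph{The Neveu-Schwarz relations.} If $G_+$ is an $N=1$ vector, then $SG_+=G_{+(0)}G_+$. So $S_-G_+=0$ and $\Ric^+=0$.

Conversely, let $\Ric^+=0$. Then $G_+$ lies in the subalgebra $\ker S_-$, which is $S$-stable by \eqref{eq:anti}. On this subalgebra $S=S_+$. Its elements of weight $0$ are constant, by \eqref{eq:parts} and $\pi(V_-)=TM$. Hence $G_{+(2)}G_+$ is a constant $\frac23c$. Skew-symmetry gives $G_{+(1)}G_+=0$, so
\[
[G_{+\,\lambda}G_+]=2L_++\tfrac c3\lambda^2,\qquad L_+=\tfrac12SG_+ .
\]
Put $p(\lambda)=[L_{+\,\lambda}G_+]$. The Jacobi identity for three copies of $G_+$ reads
\[
p(\lambda+\mu)=-p(-\lambda-T)-p(-\mu-T).
\]
The right side has no mixed terms in $\lambda$ and $\mu$. So $p=p_0+\lambda p_1$, with $3p_0=2Tp_1$. Since $p_0=S_+^2G_+=TG_+$, the section $p_1-\frac32G_+$ is killed by $T$ and is therefore central. It vanishes by Lemma \ref{lem:dec}(1). This proves \eqref{eq:ns}.

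\emph{The central charge.} By \eqref{eq:G},
\[
G_+=e_\alpha z_\alpha-T\bigl((\dv e_\alpha)e_\alpha\bigr),\qquad z_\alpha=S_+e_\alpha+\tfrac13f_{\alpha\beta\gamma}e_\beta e_\gamma .
\]
As $G_{+(2)}z_\alpha=0$ by weight, \eqref{eq:basic} gives
\[
G_{+(2)}G_+=(S_+e_\alpha)_{(1)}z_\alpha+2(\dv e_\alpha)_{(0)}z_\alpha-2\dv\bigl((\dv e_\alpha)e_\alpha\bigr).
\]
Using $(e_1e_2)_{(1)}(e_1e_2)=-1$, we find
\begin{align*}
(S_+e_\alpha)_{(1)}S_+e_\alpha&=(Se_\alpha)_{(1)}Se_\alpha-(S_-e_\alpha)_{(1)}S_-e_\alpha=\rk V_++f_{\alpha\beta\bg}f_{\alpha\beta\bg},\\
(S_+e_\alpha)_{(1)}(f_{\alpha\beta\gamma}e_\beta e_\gamma)&=f_{\alpha\beta\gamma}f_{\alpha\beta\gamma},\\
(\dv e_\alpha)_{(0)}z_\alpha&=-\pi(e_\alpha)\dv e_\alpha .
\end{align*}
Adding up, $\frac23c=\rk V_+-2\Scal^+$. This proves (1), the minus sector being symmetric. Part (2) follows from (1) and \eqref{eq:ricci}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]\hfill

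We work in a $K$-frame $e_\alpha$.

(1) By \eqref{eq:G}, $G_-$ is the sum of $e_\ba x_\ba$, where $x_\ba=-\frac12f_{\ba\beta\gamma}e_\beta e_\gamma$, and of terms that commute with all $e_\alpha$. If the $x_\ba$ take values in $\fk$, then $G_-$ commutes with $C_K$. Conversely, $\ell_0G_-=e_\ba\,\ell_0x_\ba$. If this vanishes, the $x_\ba$ take values in $\fk$ by \eqref{eq:ker}.

(2) \emph{The divergence.} Start from any divergence. By \eqref{eq:G},
\begin{equation}\label{eq:split}
G_+=e_\alpha Q_\alpha+y,\qquad y=-\tfrac16f_{\alpha\beta\gamma}e_\alpha e_\beta e_\gamma-(\dv e_\alpha)Te_\alpha,
\end{equation}
where the $Q_\alpha$ are even and commute with $F(V)$. Now $F(V)_{3/2}=\Lambda^3V\oplus TV$, and the component of $x_{(-1)}v$ in $\Lambda^3V$ is $x\wedge v$. By admissibility we can write
\[
y=\sum_rg_r\,x_{r(-1)}v_r+b\Phi+\varepsilon_\alpha Te_\alpha,\qquad x_r\in\fk,\quad v_r\in V,
\]
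with functions $g_r$, $\varepsilon_\alpha$ and $b=-a/7$. The operator $\ell_1$ commutes with functions, with $\fk$ and with the $Q_\alpha$, and it kills $V$ and $\Phi$. Hence $\ell_1G_+=2h\varepsilon$, where $\varepsilon=\varepsilon_\alpha e_\alpha$. This shows that $\varepsilon$ is a global section of $V_+$. For any section $\varepsilon'$ of $V_+$ we have $\ell_1T\varepsilon'=2h\varepsilon'$. So $\dv+(\varepsilon,\cdot)$ is the only divergence on $V_+$ with $\ell_1G_+=0$, and we use it from now on.

With this choice, $G_0:=G_+-b\Phi$ is a sum of vectors of $V$ acted on by operators that commute with $C_K$. Therefore
\begin{equation}\label{eq:key}
I\cdot G_0=0 .
\end{equation}
In particular $G_+$ is killed by $\ell_j$ for $j>0$, and $\ell_0G_+=hG_0+\frac32b\Phi$. By skew-symmetry,
\begin{equation}\label{eq:Gl}
[G_{+\,\lambda}\ell]=-\ell_{-1}G_++(\lambda+T)\ell_0G_+ .
\end{equation}
When $K=G_2$ we also get $[\Phi_\lambda G_+]=\Phi_{(0)}G_++\frac a2\lambda^2$.

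\emph{Ricci-flatness.} By (1), $C_K$ lies in the $S$-stable subalgebra $\ker S_-$, and $S\ell=G_{+(0)}\ell$. From \eqref{eq:Gl} and $\ell_1T=T\ell_1+2\ell_0$ we obtain
\begin{equation}\label{eq:recover}
\ell_1S\ell=2\ell_0(\ell_0-1)G_+=2h(h-1)G_0+\tfrac32b\Phi .
\end{equation}
The two terms on the right are eigenvectors of $\ell_0$ with different eigenvalues. So each of them lies in $\ker S_-$. It follows that $S_-G_+=0$, and that $a=\Phi_{(2)}(b\Phi)$ is constant. By Theorem \ref{thm:n=1}, $\Ric^+=0$ and $G_+$ is an $N=1$ vector, of some central charge $c$.

\emph{The action of $L_+$.} Put $L_\pm=\frac12S_\pm G_\pm$. The section $\frac12SG$ has zero mode $S^2=T$. So Lemma \ref{lem:dec}(2) applies to its difference with the conformal vector of $F$. Taking $\sigma$-even parts, we get
\[
L_++L_-=L^F+Tx+Y'.
\]
Here $L^F$ is the conformal vector of $F(V)$, $x$ is a bilinear in the $e_\alpha$, and $Y'$ commutes with $F(V)$. By (1), $L_-$ commutes with $C_K$. Therefore
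\[
[L_{+\,\lambda}u]=[\ell_\lambda u]-\lambda[x_\lambda u],\qquad u\in C_K .
\]
For $u=\ell$ this gives $L_{+(2)}\ell=-2x_{(1)}\ell=-2\ell_0x$. On the other hand $L_{+(2)}=G_{+(1)}^2$. By \eqref{eq:Gl},
\[
G_{+(1)}\ell=hG_++(\tfrac32-h)b\Phi,
\]
and $G_{+(1)}$ kills both $G_+$ and $b\Phi$. Hence $\ell_0x=0$. By \eqref{eq:ker}, $x$ takes values in $\fk$, so it commutes with $C_K$. We conclude that
\begin{equation}\label{eq:Lu}
[L_{+\,\lambda}u]=[\ell_\lambda u],\qquad u\in C_K .
\end{equation}

\emph{The central charge.} Apply $2L_{+(3)}=[G_{+(2)},G_{+(1)}]$ to $\ell$. By \eqref{eq:Gl} and \eqref{eq:Lu},
\[
nh=\tfrac23hc+(\tfrac32-h)ab .
\]
If $a=0$ this gives $c=\frac32n$. If $K=G_2$ it gives $c=\frac{21}2+3a^2$.

(3) Since $A_+\subset\ker S_-$, we have $S=G_{+(0)}$ on $A_+$. By \eqref{eq:key} and \eqref{eq:Lu}, Lemma \ref{lem:close} applies to $A_+$.

Let $a=0$. The algebra $A_K$ is the instance of $A_+$ in which $M$ is a point and $E=V_+=V$ has zero bracket. So the subalgebra $A'\subset A_+\times A_K$ generated by the pairs $(u,u)$ and $(G_+,G^{\mathrm{fl}})$ also satisfies the hypotheses of Lemma \ref{lem:close}. Hence $A'_0=\CC(\vac,\vac)$. The kernel of $A'\to A_+$ is then an ideal of $A_K$ that does not contain $\vac$, so it is zero. Thus $A_+\simeq A'$ maps onto $A_K$.

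(4) Let $C_-$ be the coset algebra of $V_-$. It commutes with $C_K$, and it commutes with $G_+$ by (1) applied to $V_-$. So it commutes with $A_+$. The commutant of the $S$-stable algebra $A_+$ is $S$-stable. By \eqref{eq:recover} for $V_-$, the algebra $A_-$ is generated by $C_-$ and $SC_-$. Hence $A_-$ lies in that commutant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]\hfill

The idea is to degenerate to the tangent space and apply \eqref{eq:unitary} to leading terms.

\emph{A filtration.} Let $U$ be a coordinate ball with a $K$-frame. Since $H$ is exact on $U$, we may identify $E|_U$ with the untwisted Courant algebroid. Then $V_+$ is the graph of $g+\beta$ for a real two-form $\beta$, and $\Omega(U)$ is the $bc$-$\beta\gamma$ system of superfields $B^\mu,\Psi_\mu$ \cite{bhs,h1}. It is a direct sum of copies of $C^\infty(U)$, indexed by the monomials in the creation operators of $\Psi_\mu$, $S\Psi_\mu$, $SB^\mu$ and $TB^\mu$.

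Give degree $1$ to the first two kinds of operators and degree $-1$ to the last two. Let $\Omega_{\le p}$ be the part of degree at most $p$. All modes of these four fields have the degree of the field, except for the zero mode $\partial_\mu$ of $S\Psi_\mu$, which has degree $0$. The field of a function is multiplication by that function plus terms of negative degree. Hence all products map $\Omega_{\le p}\times\Omega_{\le q}$ to $\Omega_{\le p+q}$, and $S$ preserves the filtration. Form
\[
\widehat\Omega=\bigoplus_{p}t^p\,\Omega_{\le p}\subset\Omega(U)[t,t^{-1}].
\]
This is a torsion-free SUSY vertex algebra over $\CC[t]$. In $\widehat\Omega/t\widehat\Omega$ the functions are central and are killed by $S$, and the four fields above are free fields. The filtration is finite in each weight. So every nonzero homogeneous element of $\widehat\Omega$ has the form $t^kv$ with $v\notin t\widehat\Omega$.

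\emph{The rescaled family.} Put $\phi_t(Z+\zeta)=tZ+t^{-1}\zeta$. This is an isometry, and it satisfies
\[
[\phi_tA,\phi_tB]=t\,\phi_t[A,B],\qquad \pi(\phi_tA)=t\,\pi(A).
\]
It carries $V_\pm$ to the generalized metric of $(t^{-2}g,t^{-2}H)$. The frame $e_i(t)=\phi_te_i$ has structure functions $tf_{ijk}$. So the rescaled $K$-structure is parallel and admissible, with parameter $ta$ and divergence $\dv_t(\phi_tA)=t\dv A$.

The sections $e_i(t)$ lie in $\widehat\Omega$, and by \eqref{eq:G} so do the $G_\pm(t)$. The classes of $e_i(t)$ and $Se_i(t)$ give an identification
\[
\widehat\Omega/t\widehat\Omega=C^\infty(U)\otimes W_+\otimes W_-,\qquad W_\pm\simeq W(V).
\]
Under it, $G_\pm(t)$ reduces to the vector $G^{\mathrm{fl}}$ of $W_\pm$.

Let $\Bbbk=\CC$ if $a=0$, and $\Bbbk=\CC[t]$ otherwise. Let $\widehat A\subset\widehat\Omega$ be the $\Bbbk$-subalgebra generated by $G_+(t)$ and by $C_K$, embedded through the frame $e_\alpha(t)$. Identities that hold for every real $t\ne0$ hold in $\widehat\Omega$. Therefore $G_-(t)_{(0)}$ kills $\widehat A$, and Lemma \ref{lem:close} applies. Thus $\widehat A_0=\Bbbk$, and each $\widehat A_d$ is a free $\Bbbk$-module of finite rank. For $K=SO(n)$ the same conclusions follow from Corollary \ref{cor:exact}.

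Let $\theta$ be complex conjugation followed by $t\mapsto-t$. It is an antilinear automorphism of $\widehat\Omega$, and it changes the sign of $e_\alpha(t)$ and $Se_\alpha(t)$. The divergence of Theorem \ref{thm:hol} is real, by its uniqueness, so \eqref{eq:G} shows that $\theta$ fixes $G_+(t)$. Hence $\theta$ preserves $\widehat A$, and it induces on $W_+$ the map $\theta$ of section \ref{sec:va}. For the minus sector the frames are imaginary, and we take $\theta$ to be complex conjugation alone. The rest of the argument is the same for both sectors.

\emph{Claim: a graded ideal $N\subset\widehat A$ with $N_0=0$ is zero.} Otherwise, take $0\ne w\in N$ of lowest weight $d$. It is killed by $L_+(t)_{(2)}$. Write $w=t^kv$, where $v$ has nonzero class $\bar v$ modulo $t$. Since $G_-(t)_{(0)}v=0$, the class $\bar v$ is killed by the operator $S$ of $W_-$, hence by its square $T$. The kernel of $T$ on $W_-$ is $\CC\vac$. So $\bar v\in C^\infty(U)\otimes W_+$, and $L_1\bar v=0$.

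Now $\theta(w)_{(2d-1)}w$ lies in $N_0=0$. Dividing by $t^{2k}$ and reducing modulo $t$, we get $\theta(\bar v)_{(2d-1)}\bar v=0$. By \eqref{eq:unitary}, $\bar v$ vanishes at every point of $U$. This contradiction proves the claim.

\emph{Conclusion.} If $a=0$, the claim says that $\widehat A$ is simple. Setting $t=1$ shows that the restriction $A_+|_U$ is simple.

If $a\ne0$, consider all the maps $\widehat A_d\to\widehat A_0=\CC[t]$ given by products of modes. Their common kernels, for all $d$, form a graded ideal with zero weight $0$ part. By the claim these maps are jointly injective. As $\widehat A_d$ is free of finite rank, they remain jointly injective modulo $t-t_0$ for all but finitely many $t_0$. So $\widehat A/(t-t_0)\widehat A$ is simple for all but countably many $t_0$. This algebra maps onto $A_+|_U$ for the data rescaled by $t_0$.

Finally, cover $M$ by countably many such balls. A proper ideal of $A_+$ is graded, by \eqref{eq:Lu}, and has no weight $0$ part. Its restriction to each ball is then a proper ideal, hence zero. So $A_+$ is simple. When $a=0$, it is isomorphic to $A_K$ by Theorem \ref{thm:hol}(3). For $K=SO(n)$, both algebras are the simple $N=1$ algebra of central charge $\frac32n$.
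\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g2}]\hfill

Write $G=G_+=G_0+b\Phi$ with $b=-a/7$. The central charge is given by Theorem \ref{thm:hol}, and the first line of \eqref{eq:sva} is \eqref{eq:Lu}. By \eqref{eq:key}, $G_0$ is killed by $\Phi_{(j)}$ for $j\ge1$, by $X_{(j)}$ for $j\ge2$, by $X_{(1)}+\frac12$, and by the operators \eqref{eq:null}. Hence
\[
[\Phi_\lambda G]=\Phi_{(0)}G+\tfrac a2\lambda^2,\qquad [X_\lambda G]=X_{(0)}G+\lambda(a\Phi-\tfrac12G).
\]
Skew-symmetry gives the second line of \eqref{eq:sva}, together with
\[
S\Phi=\Phi_{(0)}G=\Phi_{(0)}G_0+6bX,\qquad SX=-X_{(0)}G_0-\tfrac12TG_0-\tfrac52bT\Phi .
\]
We now apply the modes of $\Phi$ and $X$ to these vectors, using \eqref{eq:tim} and \eqref{eq:null}. The non-vanishing products needed for \eqref{eq:sva} are
\begin{gather*}
\Phi_{(0)}S\Phi=3X_{(0)}G,\qquad \Phi_{(1)}S\Phi=6X_{(1)}G,\\
X_{(0)}S\Phi=-3\Phi G_0-30bTX,\qquad X_{(1)}S\Phi=-3\Phi_{(0)}G_0-60bX,\\
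X_{(3)}S\Phi=\tfrac{105}2b,\qquad X_{(0)}SX=4XG_0-\tfrac12TX_{(0)}G_0+\tfrac{25}2bT^2\Phi,\\
X_{(1)}SX=5X_{(0)}G_0+\tfrac14TG_0+\tfrac{125}4bT\Phi,\qquad X_{(2)}SX=-\tfrac92G_0+\tfrac{75}2b\Phi .
\end{gather*}
Substituting $G_0=G-b\Phi$, the expressions for $S\Phi$ and $SX$, and $\Phi\Phi=3TX$, we obtain the remaining lines of \eqref{eq:sva}.

The third operator in \eqref{eq:null} gives $\Phi\,S\Phi=2XG_0+6b\Phi X$. Quasi-commutativity gives
\[
GX=XG+TSX-\tfrac12T^2(a\Phi-\tfrac12G),\qquad X\Phi=\Phi X-\tfrac54T^2\Phi .
\]
Therefore
\begin{align*}
4GX-2\Phi\,S\Phi-4TSX-T^2G&=-2aT^2\Phi+4bX\Phi-12b\Phi X\\
&=-\tfrac97aT^2\Phi+\tfrac87a\Phi X,
\end{align*}
which is \eqref{eq:rel}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al}
C.~Ai and X.~Lin.
\newblock On the unitary structures of vertex operator superalgebras.
\newblock {\em J. Algebra}, 487:217--243, 2017.

\bibitem{aag}
L.~\'Alvarez-C\'onsul, A.~De~Arriba~de~La~Hera, and M.~Garcia-Fernandez.
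\newblock Vertex algebras from the Hull-Strominger system.
\newblock arXiv:2305.06836.

\bibitem{bhs}
D.~Ben-Zvi, R.~Heluani, and M.~Szczesny.
\newblock Supersymmetry of the chiral de Rham complex.
\newblock {\em Compos. Math.}, 144:503--521, 2008.

\bibitem{besse}
A.~L. Besse.
\newblock {\em Einstein manifolds}.
\newblock Springer, 1987.

\bibitem{dgg}
A.~De~Arriba~de~La~Hera, M.~Galdeano, and M.~Garcia-Fernandez.
\newblock $G_2$-structures with torsion and the deformed Shatashvili-Vafa vertex algebra.
\newblock arXiv:2502.02769.

\bibitem{ogm}
X.~de~la~Ossa, M.~Galdeano, and E.~Marchetto.
\newblock $\mathcal{SW}$-algebras and strings with torsion.
\newblock {\em J. High Energy Phys.}, (4):157, 2025.

\bibitem{ehkz}
J.~Ekstrand, R.~Heluani, J.~K\"all\'en, and M.~Zabzine.
\newblock Chiral de Rham complex on Riemannian manifolds and special holonomy.
\newblock arXiv:1003.4388.

\bibitem{fg}
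M.-A. Fiset and M.~R. Gaberdiel.
\newblock Deformed Shatashvili-Vafa algebra for superstrings on $AdS_3\times\mathcal M_7$.
\newblock {\em J. High Energy Phys.}, (5):156, 2021.

\bibitem{gs}
P.~Goddard and A.~Schwimmer.
\newblock Factoring out free fermions and superconformal algebras.
\newblock {\em Phys. Lett. B}, 214:209--214, 1988.

\bibitem{h1}
R.~Heluani.
\newblock Supersymmetry of the chiral de Rham complex II: Commuting sectors.
\newblock arXiv:0806.1021.

\bibitem{h2}
R.~Heluani.
\newblock Recent advances and open questions on the susy structure of the chiral de Rham complex.
\newblock arXiv:1702.02205.

\bibitem{hk}
R.~Heluani and V.~G. Kac.
\newblock Supersymmetric vertex algebras.
\newblock {\em Comm. Math. Phys.}, 271:103--178, 2007.

\bibitem{hz1}
R.~Heluani and M.~Zabzine.
\newblock Generalized Calabi-Yau manifolds and the chiral de Rham complex.
\newblock arXiv:0812.4855.

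\bibitem{hz2}
R.~Heluani and M.~Zabzine.
\newblock Superconformal structures on generalized Calabi-Yau metric manifolds.
\newblock arXiv:1006.2773.

\bibitem{kac}
V.~G. Kac.
\newblock {\em Vertex algebras for beginners}.
\newblock American Mathematical Society, second edition, 1998.

\bibitem{kt}
V.~G. Kac and I.~T. Todorov.
\newblock Superconformal current algebras and their unitary representations.
\newblock {\em Comm. Math. Phys.}, 102:337--347, 1985.

\bibitem{ls}
A.~R. Linshaw and B.~Song.
\newblock The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds II.
\newblock arXiv:2109.08338.

\bibitem{msv}
F.~Malikov, V.~Schechtman, and A.~Vaintrob.
\newblock Chiral de Rham complex.
\newblock {\em Comm. Math. Phys.}, 204:439--473, 1999.

\bibitem{odake}
S.~Odake.
\newblock Extension of $N=2$ superconformal algebra and Calabi-Yau compactification.
\newblock {\em Mod. Phys. Lett. A}, 4:557, 1989.

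\bibitem{rd}
L.~O. Rodr\'iguez~D\'iaz.
\newblock $G_2$ holonomy manifolds are superconformal.
\newblock arXiv:1606.09534.

\bibitem{sv}
P.~\v Severa and F.~Valach.
\newblock Courant algebroids, Poisson-Lie T-duality, and type II supergravities.
\newblock arXiv:1810.07763.

\bibitem{shv}
S.~L. Shatashvili and C.~Vafa.
\newblock Superstrings and manifolds of exceptional holonomy.
\newblock {\em Selecta Math.}, 1:347--381, 1995.

\end{thebibliography}
\end{document}
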